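# One Dimensional Localization from Weak to Strong Correlated Disorder: the Contribution of Momentum Zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization length of a wave whose classical momentum is a stationary Gaussian process with a long correlation length. No decay rate is assumed for the autocorrelation. We prove that the non-linear approximation of Eleuch and Hilke, proposed for all disorder strengths, misses one term, which comes from the zeros of the momentum. For rough disorder, adding this term gives an asymptotically exact Lyapunov exponent, uniformly in the ratio of the disorder strength $\sigma$ to the mean momentum. At strong disorder the exponent grows as $\sigma^{(1-H)/(1+H)}$, where $H$ is the roughness exponent, and we identify the universal prefactor. For smooth disorder it saturates at $\ln 2$ times the density of zeros. We also obtain a necessary and sufficient condition for the uncorrected approximation to hold.

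## 1 Introduction

Localization by disorder [1] limits the transport of electrons, light, sound and cold atoms [2,3]. In one dimension and at weak disorder, the inverse localization length follows from the power spectrum of the medium through the Born approximation [3]. This has been proved for several classes of independent, Markov and mixing media [4–6], and higher orders are known for speckle potentials [7]. Outside this regime there are studies of high frequencies [8], of the role of differentiability [9], of strong Gaussian potentials [10] and of speckle near the classical limit [11]. They rely on approximations, simulations or particular models.

A general expression was proposed by Eleuch and Hilke, who replaced the wave equation by a solvable non-linear one [12,13]. In [14] they evaluated it for a Gaussian momentum with arbitrary autocorrelation and compared it with simulations. The error made in this replacement was not estimated.

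Here we treat the same model with the true wave equation. We prove their expression in the range where it is correct, show that it fails at strong disorder, and find the missing term. Two familiar ideas guide the argument: logarithms of transmissions add when phases are random [15], and a parabolic barrier transmits one half at its top [16]. The first is also used for speckle in [11]. We do not assume random phases. The randomization that we need is derived from the correlated disorder itself.

## 2 The wave equation and its non-linear approximation

We consider
$$
\psi''+p(x)^2\psi=0,\qquad p(x)=k_0+k(x),\qquad k_0\ge0, \tag{1}
$$
where $k$ is a real, centered, stationary Gaussian process. Its autocorrelation is
$$
c(x)=\langle k(0)k(x)\rangle=\sigma^2r(x/a),\qquad r(x)=\int e^{iqx}s(q)\frac{dq}{2\pi},\qquad r(0)=1 .
$$
The shape $r$ is fixed, $a$ is the correlation length, and $S(q)=\sigma^2a\,s(qa)$ is the power spectrum. We write
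$$
u=\frac{k_0}{\sigma},\qquad D(x)=2\sigma^2-2c(x),\qquad \rho(y)=\frac{e^{-(y-k_0)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}.
$$
Thus $D$ is the variance of an increment of $p$, and $\rho$ is the probability density of $p(0)$.

With $T(L)$ the transfer matrix over a length $L$, the Lyapunov exponent is
$$
\lambda=\lim_{L\to\infty}L^{-1}\langle\ln\|T(L)\|^2\rangle .
$$
The limit exists by subadditivity. It is the decay rate of the transmission, the quantity with which the approximation is compared in [12]. Its Born value is $S(2k_0)$.

The result of [14] is
$$
\lambda_{\rm NL}=-2\,\mathrm{Re}\int_0^\infty(k_0C_1+C_2)\,e^{-2ik_0x}dx, \tag{2}
$$
where
$$
C(x)=\int_0^xc,\qquad C_0=e^{-4\int_0^xC},\qquad C_1=-2iCC_0,\qquad C_2=(\sigma^2-4C^2)C_0 .
$$
With $F=C_0e^{-2ik_0x}$, the integrand equals $\sigma^2F+CF'$. Integration by parts therefore gives
$$
\lambda_{\rm NL}=-\int_0^\infty D(x)\,C_0(x)\cos(2k_0x)\,dx. \tag{3}
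$$
At $k_0=0$ this is negative for every $r$, whereas $\lambda\ge0$. A term must be missing at strong disorder.

## 3 The localization length for general correlations

We distinguish two classes of disorder.

* **Rough.** The spectrum satisfies $s(q)\sim s_\infty|q|^{-1-2H}$ as $|q|\to\infty$, with $s_\infty>0$ and $0<H<1$. It has a positive lower bound on each bounded interval.
* **Smooth.** The sample paths are $C^2$, and $s$ has a positive lower bound near $q=0$. We then set $H=1$.

In both classes $s$ may be discontinuous or unbounded, so correlations need not be integrable. The smooth class includes analytic and band-limited disorder.

Define $A$ by $D(x)\sim A^2|x|^{2H}$ as $x\to0$, so that $A\propto\sigma a^{-H}$. The missing term is
$$
\lambda_0=\kappa_H\,A^{2/(1+H)}\,\frac{e^{-k_0^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}. \tag{4}
$$

To define $\kappa_H$ for $H<1$, let $W_H$ be a two-sided fractional Brownian motion with $\langle W_H(x)^2\rangle=|x|^{2H}$. The equation $z'=(y+W_H)^2-z^2$ has a unique solution that is positive on the whole line. Let $z_y$ be its value at $x=0$. Then
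$$
\kappa_H=\sin\Big(\frac{\pi H}{1+H}\Big)\int_{-\infty}^{\infty}\Big\langle\frac{(z_y-|y|)^2}{z_y}\Big\rangle\,dy. \tag{5}
$$

**Theorem 1.** *Let the disorder be rough and fix $\delta_0>0$. Then $0<\kappa_H<\infty$, and*
$$
\boxed{\ \lambda=(1+o(1))\,(\lambda_{\rm NL}+\lambda_0)\ } \tag{6}
$$
*as $(k_0+\sigma)a\to\infty$, uniformly over all $k_0\ge0$ and $\sigma a\ge\delta_0$.*

The ratio $\sigma/k_0$ may tend to zero, stay fixed or diverge. Equation (6) thus covers weak disorder, strong disorder and the crossover between them.

**Corollary.** *In the same limit, put*
$$
\Xi=(\sigma a)^{2H^2/(1+H)}(1+u)^{1+2H}e^{-u^2/2}.
$$
*Then $\lambda_{\rm NL}/\lambda\to1$ if and only if $\Xi\to0$, and $\lambda_{\rm NL}/\lambda\to0$ if and only if $\Xi\to\infty$.*

In particular, (2) is asymptotically exact at high energy. At any fixed $\sigma/k_0$, however small, it fails once the correlation length is large enough.

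**Theorem 2.** *Let the disorder be smooth and fix $u$. As $\sigma a\to\infty$,*
$$
a\lambda\to\frac{\ln2}{\pi}\sqrt{-r''(0)}\;e^{-u^2/2},\qquad a\lambda_{\rm NL}\to0. \tag{7}
$$
*Hence (6) holds in this limit with $\kappa_1=\sqrt{2/\pi}\,\ln2$.*

The form of (4) can be understood by scaling. On the length $\ell=A^{-1/(1+H)}$ the momentum changes by about $1/\ell$. A segment of this length reflects strongly when $|p|\lesssim1/\ell$, which has probability of order $\rho(0)/\ell$. The density of strong reflectors is therefore of order $\rho(0)/\ell^2$. The proofs are given in the appendix.

## 4 Localization for two quadratically decaying correlations

The main example of [14] is $r(x)=(1+|x|)^{-2}$. Its spectrum is
$$
s(q)=\int_0^\infty\frac{2t^2e^{-t}}{t^2+q^2}\,dt\sim\frac4{q^2},
$$
so it is rough, with $H=1/2$ and $A^2=4\sigma^2/a$. Theorem 1 and appendix A.6 give
$$
a\lambda=(1+o(1))\left[\frac1{1+u^2}+\frac{4^{2/3}\kappa_{1/2}}{\sqrt{2\pi}}\,(\sigma a)^{1/3}e^{-u^2/2}\right].
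$$
For large $\sigma a$ the two terms cross at $u^2\sim\frac23\ln(\sigma a)$. At fixed $u$, the true value of $a\lambda$ grows as $(\sigma a)^{1/3}$. In contrast, (3) gives
$$
a\lambda_{\rm NL}\to-4\int_0^\infty te^{-2t^2}\cos(2ut)\,dt,
$$
which is bounded and equals $-1$ at $u=0$. The factor $e^{-u^2/2}$ can keep the new term small at moderate $\sigma a$, so this need not conflict with the simulations in [14].

The Lorentzian $r(x)=(1+x^2)^{-1}$, also considered in [14], has the same tail but is smooth. Theorem 2 gives
$$
a\lambda\to\frac{\sqrt2\,\ln2}{\pi}\,e^{-u^2/2}.
$$
Two media with the same long-distance correlations therefore obey different laws at strong disorder.

## 5 Conclusion

For long correlation lengths, the Lyapunov exponent of (1) is the sum of the Eleuch–Hilke expression and the term (4). This term depends on the autocorrelation only through its behavior at the origin, and it dominates at strong disorder.

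The results are asymptotic. They do not cover the perturbative limit $\sigma a\to0$, or the region where $k_0a$ and $\sigma a$ are both of order one. For $H<1$ we have not reduced (5) to a closed form.

## Appendix

The letter $K$ and the sign $\lesssim$ refer to constants that may change from line to line. They may depend on $r$, on $\delta_0$ and on the order of a moment, and in A.7 also on $u$. Sections A.1–A.6 prove Theorem 1 and its corollary, and A.7 proves Theorem 2.

### A.1 Evaluating the Gaussian averages

Choose the unit of length so that $A=1$. Then $a\propto\sigma^{1/H}$, $\sigma$ is bounded below, and the limit in Theorem 1 is $k_0+\sigma\to\infty$. Scaling gives
$$
\int\min(1,q^2x^2)S(q)\,dq\lesssim|x|^{2H},\qquad S(q)\gtrsim(1+|q|)^{-1-2H}. \tag{8}
$$
Moreover, $|q|^{1+2H}S(q)$ tends to a positive constant as $|q|\to\infty$, uniformly in $\sigma$. Also $D(x)\to|x|^{2H}$ as $\sigma\to\infty$.

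**An independent variable in each interval.** Put $\|h\|_S^2=\int|\hat h|^2S^{-1}dq/2\pi$. If $\|h\|_S\le1$, the kernel $c(x-x')-h(x)h(x')$ is positive semidefinite by the Cauchy–Schwarz inequality. We can then write
$$
p=\tilde p+Zh, \tag{9}
$$
with $Z$ standard normal and independent of $\tilde p$. Decompositions of this type are used in [17]. By (8), a dilated smooth bump provides such an $h$ inside any interval of length $l\ge1$, with $\int h=\gamma\sqrt l$ and a fixed $\gamma>0$.

**Conditioning.** Let $\langle\cdot\rangle_y$ be the average given $p(0)=y$, and set
$$
b=p-y,\qquad w=(y-k_0)/\sigma,\qquad \nu=w/\sigma .
$$
Conditioning does not increase variances, and $\langle b(x)\rangle_y=-\nu D(x)/2$. Every linear functional $Y$ of $k$ satisfies
$$
\langle|Y|^2\rangle_y\le(1+w^2)\langle|Y|^2\rangle. \tag{10}
$$

**The Born amplitude.** For large $y>0$, put
$$
\epsilon=y^{-1/2-H},\qquad X(x)=\frac1{2y}\int_0^xe^{-2iyt}\,dp(t),
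$$
where the integral is defined by parts. An increment $\Delta X$ over a length $t\le1$ satisfies
$$
\langle|\Delta X|^2\rangle=\frac1{2\pi y^2}\int q^2S(q)\,\frac{\sin^2[(q-2y)t/2]}{(q-2y)^2}\,dq .
$$
The range $|q-2y|\le y$ contributes $\lesssim t\epsilon^2$, and its contribution is asymptotic to $tS(2y)$ for fixed $t$. By (8), the rest contributes $\lesssim y^{-2}\min(t,1/y)^{2H}$. Hence
$$
\langle|\Delta X|^2\rangle\lesssim\epsilon^2t^{\min(1,2H)},\qquad \langle|\Delta X|^2\rangle\sim tS(2y)\quad(y\to\infty). \tag{11}
$$

For $n\ge1$ define
$$
M_n=n+\|b\|_{C^{H/2}[-n,n]}+\epsilon^{-1}\sup_{|x|\le n}|X(x)|.
$$
For each $m$ we have
$$
\langle M_n^m\rangle_y\le K\,n^K(1+|\nu|)^K. \tag{12}
$$
For the centered parts of $b$ and $X$, this is Kolmogorov's criterion together with (8) and (11). For the mean of $b$, use $|\sqrt{D(x)}-\sqrt{D(x')}|\le\sqrt{D(x-x')}$. For the mean of $X$, insert $D=\pi^{-1}\int(1-\cos qx)S\,dq$. Frequencies $|q|\le1$ contribute $\lesssim|\nu|ny^{-2}$, by parts. The others contribute $\lesssim|\nu|\langle|X|^2\rangle^{1/2}\lesssim|\nu|n\epsilon$, by Cauchy–Schwarz.

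### A.2 Evaluating the reflection amplitude

For a real solution, define the local amplitude
$$
B=\tfrac12\big(\sqrt{\bar p}\,\psi-i\psi'/\sqrt{\bar p}\big),\qquad \bar p=\max(1,|p|).
$$
It evolves according to
$$
B(x)=e^{iP(x)}\big[\alpha(x)B(0)+\beta(x)B^*(0)\big],\qquad P=\int_0^xp,\qquad|\alpha|^2-|\beta|^2=1 .
$$
In this section and the next, $\mathcal O(\delta)$ denotes a quantity bounded by $KM_n^K\delta$.

**Lemma 1.** *There is $\eta>0$ such that, if $p(0)=y$ is large and $M_n\le y^\eta$, then for $|x|\le n$*
$$
\alpha=1+\mathcal O(\epsilon),\qquad \beta=\int_0^xe^{-2i\int_0^tb}\,dX(t)+\mathcal O(y^{-1-H/2})=\mathcal O(\epsilon). \tag{13}
$$

*Proof.* Put $v=b+b^2/2y$ and $\Theta=\int_0^x(y+v)$. Define $\alpha_0,\beta_0$ like $\alpha,\beta$, with $\bar p$ replaced by $y$ and $P$ by $\Theta$. Equation (1) becomes
$$
\alpha_0'=Q'\beta_0^*,\qquad\beta_0'=Q'\alpha_0^*,\qquad Q=i\int_0^xve^{-2i\Theta}. \tag{14}
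$$
Let $U=Q+be^{-2i\Theta}/2y$. Differentiation shows that
$$
U=\int_0^xe^{-2i\int_0^t v}dX-\frac i{2y}\int_0^xb^2\Big(1+\frac by\Big)e^{-2i\int_0^t v}e^{-2iyt}dt .
$$
The last integral is a Fourier coefficient of a Hölder function, so the last term is $\mathcal O(y^{-1-H/2})$. In the first integral, replacing $v$ by $b$ costs $\mathcal O(\epsilon/y)$, by parts. Thus $U$ has the form claimed for $\beta$. In particular $U=\mathcal O(\epsilon)$, and $Q=\mathcal O(\delta)$ with $\delta=\epsilon+1/y$.

From (14),
$$
\beta_0=Q\alpha_0^*-\int_0^xQ\,Q'^*\beta_0 .
$$
Since $|\alpha_0|\le1+|\beta_0|$, this gives $\beta_0=\mathcal O(\delta)$ when $\eta$ is small. Substituting back, we find $\alpha_0=1+\mathcal O(\delta)$, then $\beta_0=Q+\mathcal O(\delta^2)$, and finally
$$
\alpha_0=1+\int_0^xQ'Q^*+\mathcal O(\delta^2)=1-i\int_0^x\frac{b^2}{2y}+\mathcal O(\epsilon).
$$
The last step uses $Q'Q^*=Q'U^*-ivb/2y$.

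To return to the local amplitude, put $\tau=\frac12\ln(p/y)=b/2y+\mathcal O(y^{-2})$. Then
$$
\begin{aligned}
e^{iP}\alpha&=e^{i\Theta}\alpha_0\cosh\tau+e^{-i\Theta}\beta_0^*\sinh\tau,\\
e^{iP}\beta&=e^{i\Theta}\beta_0\cosh\tau+e^{-i\Theta}\alpha_0^*\sinh\tau .
\end{aligned}
$$
Since $\Theta-P=\int_0^x b^2/2y$, we obtain $\alpha=1+\mathcal O(\epsilon)$ and $\beta=U+\mathcal O(\delta^2)$. Finally, $\delta^2\lesssim y^{-1-H/2}=o(\epsilon)$. ∎

### A.3 Evaluating the local growth rate

Start the solution at $x=-n$, with $\arg B(-n)$ uniformly distributed and independent of $p$. Define
$$
G=\ln\frac{|B(1)|^2}{|B(0)|^2},\qquad\Lambda_n(y)=\langle G\rangle_y .
$$
Gronwall's inequality gives the crude bound
$$
|G|\lesssim1+\sup_{[0,1]}p^2. \tag{15}
$$

**Lemma 2.**

*(a) For all $n$ and $y$, $\;|\Lambda_n(y)|\le K(1+|\nu|)^K(1+|y|)^{-1-2H}$.*

*(b) If $y\to\infty$ with $w$ bounded, then $\Lambda_n(y)\sim S(2y)$, uniformly in $n$ and $\sigma$.*

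*(c) If $y$ is fixed, $n,\sigma\to\infty$ and $k_0/\sigma^2\to0$, then $\Lambda_n(y)$ has a limit $\Lambda(y)$ that depends only on $y$ and $H$.*

*Proof of (a).* Bounded $y$ is covered by (15). Since (1) is unchanged under $p\to-p$, we may take $y$ large and positive. Put
$$
R=\frac{\beta(1)}{\alpha(1)},\qquad \zeta_j=\frac{B(-j)}{B^*(-j)}\,e^{2i\int_{-j}^0p}.
$$
Expanding $G=-\ln(1-|R|^2)+\ln|1+R\zeta_0^*|^2$ gives
$$
G=|R|^2+2\,\mathrm{Re}(R\zeta_0^*)-\mathrm{Re}(R^2\zeta_0^{*2})+\mathcal O(\epsilon^3). \tag{16}
$$
By Lemma 1, $R$ satisfies the same estimate (13) as $\beta(1)$. Also $\zeta_j-\zeta_{j+1}=\mathcal O(\epsilon)$, with $M_{j+1}$ in the bound. These estimates and (16) remain true when the relevant $M$ exceeds $y^\eta$. Indeed, powers of $y$ are then bounded by powers of $M$, and we can use $|R|\le1$, $|\zeta_j|=1$ and (15).

For $m=1,2$, write
$$
\zeta_0^m=\zeta_n^m+\sum_{j=0}^{n-1}(\zeta_j^m-\zeta_{j+1}^m).
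$$
The first term averages to zero over the initial phase. The $j$th difference is $e^{2im\int_{-j}^0p}$ times a function of the initial phase and of the medium to the left of $-j$. The amplitude $R$ depends only on the medium to the right of $0$.

For $j\ge1$, apply (9) with $h$ supported in $(-j,0)$. The average over $Z$ produces the factor $e^{-2m^2\gamma^2j}$. With (12), we obtain for all $j\ge0$
$$
\big|\langle R^m(\zeta_j^m-\zeta_{j+1}^m)^*\rangle_y\big|\le K(1+|\nu|)^K(1+j)^Ke^{-2\gamma^2j}\epsilon^{m+1}. \tag{17}
$$
Summing over $j$ in (16) proves (a).

*Proof of (b).* We first show that an increment $\Delta X$ over a fixed interval $(x,x+t)\subset(0,1)$ is nearly independent of the medium to the left of $x$. Take $h(x')=\chi(x')\sin2yx'$ or $\chi(x')\cos2yx'$, with $\chi$ smooth and supported in the interval. Then
$$
\|h\|_S^2\sim\frac{\int\chi^2}{2S(2y)} .
$$
Adding $h$ to $p$ changes the real or imaginary part of $\Delta X$, respectively, by $\frac12\int\chi+o(1)$. Apply (9) to $h/\|h\|_S$. The variance of $\Delta X$, given the medium to the left of $x$, is then at least
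$$
(1+o(1))\,S(2y)\,\Big(\int\chi\Big)^2\Big/\int\chi^2 .
$$
Let $\chi$ approach the indicator function of the interval and compare with (11). It follows that $\Delta X=N+o(\epsilon)$ in mean square, where $N$ is centered, independent of the medium to the left of $x$, and has variance asymptotic to $tS(2y)$. By (10), the same holds under $\langle\cdot\rangle_y$.

Now divide $[0,1]$ into $J$ equal parts and replace the integral in (13) by its left Riemann sum. By parts, (10) and (11) bound the $L^2$ error by $K\epsilon J^{-\min(1/2,H)}$. Hence, up to an arbitrarily small multiple of $\epsilon$ in $L^2$, $R$ equals the martingale sum
$$
\sum_{l=0}^{J-1}e^{-2i\int_0^{l/J}b}N_l .
$$
This sum has second moment asymptotic to $S(2y)$, and it is orthogonal to every $\zeta_j-\zeta_{j+1}$. Thus $\langle|R|^2\rangle_y\sim S(2y)$, and each fixed term in (17) with $m=1$ is $o(\epsilon^2)$. The bound (17) is summable in $j$, so (16) gives (b).

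*Proof of (c).* Under $\langle\cdot\rangle_y$, the process $p$ converges in law to $y+W_H$, locally uniformly. For fixed $j$, therefore, $\Lambda_j(y)$ converges to a value that depends only on $j$, $y$ and $H$. It suffices to prove
$$
\lim_{j\to\infty}\limsup|\Lambda_n(y)-\Lambda_j(y)|=0, \tag{18}
$$
where the upper limit is the one in (c).

Fix $l$ and apply (9) on $I=[-j-l,-j]$. In the iterated limit (18), $|p(-j)|\to\infty$ in probability. The Hölder norm of $\tilde p-p(-j)$ on $I$ stays bounded in probability. Use (14) with base point $-j$, changing the sign of $p$ if necessary. Then $Q\to0$ on $I$, uniformly for bounded $Z$. Thus $|B|$ is asymptotically constant on $I$, and $\theta=\arg B$ advances by $\int|p|+o(1)$.

Let a dot denote $\partial_Z$. Equation (1) gives $(\dot\psi\psi'-\psi\dot\psi')'=2ph\psi^2$. Since $\psi=2|B|\cos\theta/\sqrt{|p|}$ on $I$,
$$
\dot\theta(-j)=\frac{\int_I2ph\psi^2}{4|B(-j)|^2}=\pm\int_I2h\cos^2\theta+o(1)=\pm\gamma\sqrt l+o(1),
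$$
uniformly for bounded $Z$.

Given $\tilde p$ and the initial phase, the law of $\theta(-j)$ is therefore close in total variation to a normal law of variance $\gamma^2l$. Modulo $2\pi$, this law is arbitrarily close to uniform when $l$ is large. The medium to the right of $-j$ does not depend on $Z$, and an exactly uniform phase at $-j$ would give $\Lambda_j(y)$. Together with (15), this proves (18). ∎

### A.4 Lyapunov exponent for rough disorder

By Jensen's formula, the average of $\ln|B(L)/B(0)|^2$ over a uniform initial phase is $\ln|\alpha(L)|^2$. This differs from $\ln\|T(L)\|^2$ by a term whose mean is bounded in $L$. By stationarity, $\lambda$ is thus the Cesàro limit of
$$
\lambda_n=\int\rho(y)\Lambda_n(y)\,dy .
$$
It is enough to evaluate $\lambda_n$ along an arbitrary sequence of parameters, with $n\to\infty$ at an arbitrary rate. We may pass to subsequences. Put $\kappa=\int\Lambda(y)dy$, which is finite by Lemma 2(a).

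If $u$ is bounded, then $\sigma\to\infty$. The function $(1+|\nu|)^K\rho(y)/\rho(0)$ is bounded and tends to $1$ pointwise. Dominated convergence gives
$$
\lambda=(\kappa+o(1))\,\rho(0). \tag{19}
$$

If $u\to\infty$, put $y_*=\sigma^2/k_0=k_0/u^2$ and split the integral into three parts.

1. The range $|y|\ge k_0/2$ gives $(1+o(1))S(2k_0)$, by Lemma 2(a,b) and dominated convergence in $w$.
2. On $y_*\le|y|\le k_0/2$ we have $|w|\ge u/2$. This range gives at most $Ky_*^{-1-2H}e^{-u^2/9}=o(S(2k_0))$.
3. On $|y|\le y_*$ we have $\rho(y)\le e\rho(0)$. If $y_*\to\infty$, then $\nu\to0$ there, and Lemma 2(a,c) gives $(\kappa+o(1))\rho(0)$. If $y_*$ is bounded, then $k_0\lesssim u^2$, and both this part and $\rho(0)$ are $O(e^{-u^2/9})=o(S(2k_0))$.

Hence, for $u\to\infty$,
$$
\lambda=(1+o(1))\,S(2k_0)+(\kappa+o(1))\,\rho(0). \tag{20}
$$

### A.5 Evaluating $\kappa_H$

We identify $\kappa$ by continuing to imaginary disorder strength, where the solutions do not oscillate. This uses the Herglotz structure behind the Thouless formula [5].

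**A dispersion relation.** Take $k_0=0$, $a=1$ and $p=\omega\xi$, where $\xi$ has covariance $r$ and $\omega$ is complex. Let $\lambda(\omega)$ be the exponent, and $T_\omega(L)$ the transfer matrix, of
$$
\psi'=\omega\phi,\qquad\phi'=-\omega\xi^2\psi .
$$
Start from $(\psi,\phi)=(1,-i)$ and put $E_L(\omega)=\frac12(\psi+i\phi)(L)$, an entire function of $\omega$. The flux $j=-\mathrm{Im}(\psi^*\phi)$ satisfies
$$
j(0)=1,\qquad j'=\mathrm{Im}\,\omega\,\big(|\phi|^2+\xi^2|\psi|^2\big),\qquad |E_L|^2\ge j(L).
$$
So $\ln|E_L|$ is nonnegative and harmonic on the closed upper half-plane. It is therefore a multiple of $\mathrm{Im}\,\omega$ plus the Poisson integral of its boundary values.

For real $\omega$, $4|E_L|^2$ is $2$ plus the sum of the squared entries of $T_\omega$. For $\omega=i\sigma$, $2E_L$ is the sum of the moduli of the entries. In both cases $|E_L|$ is comparable to $\|T_\omega(L)\|$.

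The case $L=1$ shows that $\langle\ln\|T_\omega(1)\|\rangle$ is integrable against the Poisson kernel. By subadditivity it dominates $L^{-1}\langle\ln\|T_\omega(L)\|\rangle$ for integer $L$. Averaging and letting $L\to\infty$ gives
$$
\lambda(i\sigma)=\tau\sigma+\frac\sigma\pi\int\frac{\lambda(\omega)\,d\omega}{\sigma^2+\omega^2}
$$
for some constant $\tau$.

In the present units, (19) reads $\lambda(\sigma)=(\kappa+o(1))\Gamma(\sigma)$, where
$$
\Gamma(\sigma)=A^{2/(1+H)}\rho(0)\propto\sigma^\mu,\qquad\mu=\frac{1-H}{1+H}.
$$
Consequently
$$
\lambda(i\sigma)=\tau\sigma+\frac{\kappa+o(1)}{\cos(\pi\mu/2)}\,\Gamma(\sigma). \tag{21}
$$

**The imaginary axis.** At $\omega=i\sigma$ the equation is $\psi''=p^2\psi$, now with $p=\sigma\xi$. The function $z=\psi'/\psi$ obeys $z'=p^2-z^2$. The difference $d>0$ of two nonnegative solutions satisfies $d'\le-d^2$, so it is at most $1/n$ after a length $n$. There is thus a unique positive solution on the line. It is stationary and depends continuously on $p$ under locally uniform convergence.

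We have $\lambda(i\sigma)=2\langle z\rangle$. Since $(\ln z)'=p^2/z-z$, stationarity gives $\langle p^2/z\rangle=\langle z\rangle$. Therefore
$$
\lambda(i\sigma)=2\langle|p|\rangle+\Big\langle\frac{(z-|p|)^2}{z}\Big\rangle. \tag{22}
$$

To take the limit in the last term, return to units with $A=1$ and condition on $p(0)=y$. We need two bounds on $z=z(0)$.

First, if $y_-\le|p|\le y_+$ on $[-l,0]$, comparison gives
$$
y_-\tanh(y_-l)\le z\le y_+\coth(y_+l). \tag{23}
$$
Second, with $\psi(0)=1$ we have $z\ge\int_{-1}^0(\psi'^2+p^2\psi^2)$. Distinguishing whether $\psi$ falls below $1/2$ yields
$$
z\ge\tfrac14\min\Big(1,\int_{-1}^0p^2\Big). \tag{24}
$$
Bound this integral below by the squares of five Fourier coefficients of $p$. Their conditional covariance converges to a nondegenerate matrix. Hence $\langle z^{-2}\rangle_y\le K$ for large $\sigma$ and all $y$.

Let $M=1+\|b\|_{C^{H/2}[-1,0]}$. Apply (23) with $l=|y|^{-1/2}$ when $M\le|y|/2$, and its upper bound with $l=1$ otherwise. In both cases
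$$
\frac{(z-|y|)^2}{z}\le KM^K(1+1/z)(1+|y|)^{-1-H/2}.
$$
Dominated convergence now shows that the last term of (22) is $(I_H+o(1))\Gamma(\sigma)$, where $I_H<\infty$ is the integral in (5).

Compare (21) with (22). Since $\mu<1$, we find $\tau=2\langle|\xi|\rangle$ and
$$
\kappa=I_H\cos(\pi\mu/2)=\kappa_H .
$$
By (24), $z_y>|y|$ with positive probability for all small $|y|$. Thus $\kappa_H>0$.

### A.6 Evaluating $\lambda_{\rm NL}$

Use units with $\sigma=1$, so that $a\ge\delta_0$ and $k_0=u$. The lower bound on $s$ near the origin gives
$$
-\ln C_0(x)=\frac2\pi\int\frac{1-\cos qx}{q^2}S(q)\,dq\gtrsim\min(x^2,|x|). \tag{25}
$$
Since $D(x)\lesssim A^2|x|^{2H}$, equation (3) yields $|\lambda_{\rm NL}|\lesssim A^2$. In arbitrary units, and for both classes of disorder, this reads
$$
|\lambda_{\rm NL}|\lesssim A^2\sigma^{-1-2H}. \tag{26}
$$
For bounded $u$ and $\sigma a\to\infty$, the right side is $o(\lambda_0)$.

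Now let the disorder be rough and $u\to\infty$. By (25), $C_0$ is the characteristic function of an even, infinitely divisible density $f$, with Lévy density $2S(q)/\pi q^2$. Its variance is $4$, and each of its derivatives is bounded uniformly in $a$. Since $\int|q|^HS\,dq\lesssim1$, Rosenthal's inequality bounds its moment of order $2+H$.

The same bounds hold for the density $f_{1/2}$ with characteristic function $C_0^{1/2}$. From $f=f_{1/2}*f_{1/2}$ we get $f(t)\lesssim|t|^{-2-H}$. Interpolation with the bounded higher derivatives gives
$$
f(t)+|f''(t)|=o(|t|^{-1-2H}),
$$
uniformly in $a$.

In Fourier variables, (3) is
$$
\lambda_{\rm NL}=\frac12\int S(q)\,\big[f(2k_0+q)+f(2k_0-q)-2f(2k_0)\big]\,dq .
$$
The range $|q|\le k_0$ contributes $o(A^2k_0^{-1-2H})=o(S(2k_0))$, because $\int\min(1,q^2)S\,dq\lesssim A^2$. So does the term $f(2k_0)$ on $|q|>k_0$. What remains is $\int_{|q|>k_0}S(q)f(2k_0-q)\,dq$. On this range $S(q)\lesssim S(2k_0)$, and $f$ has variance $4$, so
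$$
\lambda_{\rm NL}\sim S(2k_0). \tag{27}
$$

Equations (19), (20), (26) and (27) prove Theorem 1. For $u\to\infty$, the ratio $\lambda_0/S(2k_0)$ is comparable to $\Xi$. For bounded $u$, we have $\Xi\to\infty$ and $\lambda_{\rm NL}/\lambda\to0$. This proves the corollary. ∎

### A.7 Lyapunov exponent for smooth disorder

The claim about $\lambda_{\rm NL}$ follows from (26). For $\lambda$ we need a different argument, because an analytic medium admits no compactly supported $h$ in (9).

Set $a=1$ and $p=\sigma g$, with $g=u+\xi$ and $\sigma\ge1$. Transfer matrices now act on $(\psi,\phi)$, where $\phi=\psi'/\sigma$. Put $F(L)=\langle\ln\|T(L)\|\rangle$ for integer $L$. We evaluate $F(L)$ as $\sigma\to\infty$, and then show that this limit commutes with $L\to\infty$.

**Step 1: a moment bound.** We claim that
$$
\langle(\ln\|T(1)\|)^{6/5}\rangle\le K\quad\text{uniformly in }\sigma. \tag{28}
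$$
For a positive function $m(x)$, use the Liouville–Green variables $\Psi=\sqrt m\,\psi$ and $d\tau=m\,dx$ [18]. The vector $(\Psi,\partial_\tau\Psi)$ undergoes a rotation, perturbed by a term of total size
$$
\int\Big|\frac{p^2-m^2}{m}+m^{-1/2}(m^{-1/2})''\Big|\,dx. \tag{29}
$$
Take $m=\sqrt\sigma\,m_0(\sqrt\sigma g)$, where $m_0$ is smooth and positive, and $m_0(Y)=|Y|$ for $|Y|\ge1$. The change of variables at each endpoint costs at most $K(1+|\ln|g||+|g'|)$ in $\ln\|T\|$. The integral (29) is at most a constant times
$$
\int_0^1|g''|\,dx+\int_0^1\frac{\sqrt\sigma\,(1+g'^2)}{(1+\sqrt\sigma|g|)^3}\,dx .
$$
The endpoint terms and the first integral have all moments. The second integral equals
$$
\int\frac{V(Y/\sqrt\sigma)}{(1+|Y|)^3}\,dY,\qquad V(v)=\sum_{x\in[0,1]:\,g(x)=v}\big(|g'|+|g'|^{-1}\big).
$$

Let $N$ be the number of terms in this sum. We use Rice's formulas for its first two factorial moments and for weighted crossings [19]. If $g(x)=g(x+t)=v$, Rolle's theorem gives $|g'(x)g'(x+t)|\le t\int_x^{x+t}g''^2$. The conditional mean of this product is $\lesssim t^2(1+d^2)$, where $d^2=2(v-u)^2/(1+r(t))$. The density of $(g(x),g(x+t))$ at $(v,v)$ is $\lesssim t^{-1}e^{-d^2/2}$. Hence $\langle N^2\rangle\le K$, uniformly in $v$.

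The weighted formula gives $\langle\sum(|g'|+|g'|^{-1})^{3/2}\rangle\le K$, because $|g'|^{-1/2}$ is integrable. Finally,
$$
V\le N^{1/3}\Big[\sum(|g'|+|g'|^{-1})^{3/2}\Big]^{2/3},
$$
so Hölder's inequality bounds $V$ in $L^{6/5}$. This proves (28).

**Step 2: a sample of fixed length.** Almost surely, $g$ has finitely many zeros $x_1<\dots<x_N$ in $[0,L]$, all simple and interior. Near $x_j$, rescale by $t=\sqrt{\sigma|g'(x_j)|}\,(x-x_j)$. On $|t|\le t_0$, equation (1) converges to $\psi_{tt}+t^2\psi=0$. Outside these windows, (29) with $m=|p|$ is $O(t_0^{-2})+o(1)$.

Let $\sigma\to\infty$ and then $t_0\to\infty$. Up to $o(1)$, the evolution of $B$ consists of rotations through
$$
\Phi_j=\sigma\int_{x_j}^{x_{j+1}}|g|,\qquad x_0=0,\quad x_{N+1}=L,
$$
separated by copies of one fixed matrix. The even and odd solutions of the limiting equation are $\sqrt t\,J_{\mp1/4}(t^2/2)$ for $t>0$. Their asymptotic phases differ by $\pi/4$. The fixed matrix therefore has transmission $\sin^2(\pi/4)=1/2$, as in [16].

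Given $N$, the angles $\Phi_j$ become jointly uniform modulo $2\pi$. To see this, take integers $n_j$, not all zero. The functional $\sum n_j\int_{x_j}^{x_{j+1}}|g|$ has derivative $\int\Sigma h$ in the direction $h$, where $\Sigma$ is a nonzero step function. Since $\hat\Sigma$ is entire, this derivative is nonzero for some member of a fixed countable family of band-limited $h$ with finite Cameron–Martin norm. By (9), the functional has an absolutely continuous law. The Riemann–Lebesgue lemma then gives the claim.

For independent uniform phases, Jensen's formula makes the mean logarithms of the transmissions add [15]. With the uniform integrability supplied by (28), we obtain $\langle\ln|\alpha(L)|^2\rangle\to\langle N\rangle\ln2$. The endpoint corrections have bounded mean, so
$$
\limsup_{\sigma\to\infty}\big|2F(L)-\langle N\rangle\ln2\big|\le K,\qquad \langle N\rangle=\frac L\pi\sqrt{-r''(0)}\,e^{-u^2/2}. \tag{30}
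$$

**Step 3: solutions do not concentrate at the zeros.** For $M\ge2$, call $g$ *$M$-regular* on $[-L,L]$ if

* $\|g\|_{C^2}\le M$,
* $|g|+|g'|\ge1/M$ throughout, and
* $|g|\ge1/M$ at $0$ and $\pm L$.

Let $J$ be either half of $[-L,L]$. We claim that every real solution then satisfies
$$
\psi(0)^2+\phi(0)^2+\int_J|g|\psi^2\le M^K\Pi,\qquad\Pi=\int_Jg^2\psi^2. \tag{31}
$$

Put $\mathcal E=\phi^2+g^2\psi^2$, so that $\mathcal E'=2gg'\psi^2$. On the two end intervals of $J$ of length $l=1/(2M^2)$, we have $|g|\ge1/(2M)$. There the inequality
$$
\|\psi'\|_2^2\lesssim l^{-2}\|\psi\|_2^2+\|\psi\|_2\|\psi''\|_2
$$
gives $\int\mathcal E\le M^K\Pi$. Since also $|\mathcal E'|\le4M^2\mathcal E$ there, we have $\mathcal E\le M^K\Pi$ at both ends of $J$.

Integrating $(\psi\phi)'=\sigma(\phi^2-g^2\psi^2)$ now gives $\int_J\mathcal E\le M^K\Pi$. The function $\mathrm{sgn}(g)g'\mathcal E$ jumps upward at each zero of $g$. Elsewhere its derivative is
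$$
2|g|g'^2\psi^2+\mathrm{sgn}(g)g''\mathcal E .
$$
Hence $\int_J|g|g'^2\psi^2\le M^K\Pi$. Since $|g|\le2Mg^2+4M^2|g|g'^2$, (31) follows.

The random function $g$ is $L^3$-regular with probability $1-O(1/L)$. Indeed, $\langle\|g\|_{C^2[-L,L]}^2\rangle\lesssim L$, so we may assume $\|g\|_{C^2}\le L$. If $|g|+|g'|<L^{-3}$ somewhere, then $|g|+|g'|<3L^{-3}$ on an interval of length $L^{-4}$. The set where this holds has expected measure $O(L^{-5})$, so Markov's inequality applies. The condition at $0$ and $\pm L$ fails with probability $O(L^{-3})$.

**Step 4: joining two samples.** Let $T_\pm$ be the transfer matrices of the two halves of $[-L,L]$, and put
$$
\Delta=\ln\|T_-\|+\ln\|T_+\|-\ln\|T_+T_-\|\ge0 .
$$
Let $\psi_\pm$ be solutions whose data at $\pm L$ are coordinate unit vectors. Write their data at $0$ as $R_\pm(\sin\theta_\pm,\cos\theta_\pm)$, and set $\Phi=\theta_--\theta_+$. The Wronskian $R_-R_+\sin\Phi$ is, up to sign, an entry of $T_+T_-$. For one of the four choices of data, $R_\pm\ge\|T_\pm\|/\sqrt2$. Therefore
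$$
\Delta\le\ln2-\ln\min|\sin\Phi|, \tag{32}
$$
with the minimum taken over these choices.

We bound the right side by averaging along a direction in which $\Phi$ is monotone, in the spirit of Wegner [20]. Take a grid $\{x_i\}$ of mesh $\varepsilon$ in $[-L,L]$, and put $\chi(x)=\sin(\varepsilon x/L)/(\varepsilon x/L)$. In the Cameron–Martin space of $\xi$, with norm $\|\cdot\|_s$, let $\mathcal V$ be the span of $\chi$ and the functions $r(\cdot-x_i)$. Both $\dim\mathcal V$ and $\|\chi\|_s^2$ are $O(L/\varepsilon)$, the latter by the lower bound on $s$.

Decompose $\xi=\xi_{\mathcal V}+\xi_\perp$ into independent parts, where $\xi_{\mathcal V}$ is a standard Gaussian vector in $\mathcal V$. The remainder $\xi_\perp$ vanishes on the grid, and $\langle\|\xi_\perp\|^2_{C^2}\rangle\lesssim L$ by Jensen's inequality. Define
$$
e=\xi_\perp+u(1-\chi),\qquad g_t=e+t(\xi_{\mathcal V}+u\chi),\qquad1\le t\le1+\tau .
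$$
Then $g_1=g$. The laws of $g_t$ and $g$ differ in total variation by at most $K\tau\sqrt{L/\varepsilon}$. With probability $1-O(1/L)$, we have $\sup|e|\lesssim\varepsilon L$ and $\|g-e\|_{C^2}\lesssim L$.

Choose first $\varepsilon$ and then $\tau$ as sufficiently large negative powers of $L$. The total variation distance is then $O(1/L)$. With probability $1-O(1/L)$, every $g_t$ is $M$-regular with $M=2L^3$, and $M^K\sup|e|\le1/2$ for the constant in (31). On this event, $\partial_tg_t=(g_t-e)/t$ and (31) give
$$
\frac{d\Phi}{dt}=\sum_\pm\frac{2\sigma}{tR_\pm^2}\int_{J_\pm}g_t(g_t-e)\psi_\pm^2\ \ge\ \sigma L^{-K},
$$
where $J_\pm$ are the two halves.

On the other hand, $\theta'=\sigma(\cos^2\theta+g_t^2\sin^2\theta)$ gives $|\Phi|\le\sigma L^K$. The factors of $\sigma$ cancel, and the set of $t$ with $|\sin\Phi|<\eta$ has measure at most $\eta L^K$. Take $\eta$ to be a sufficiently large negative power of $L$ and average over $t\in[1,1+\tau]$. The total variation bound and (32) yield
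$$
\mathrm{Prob}(\Delta>K\ln L)\lesssim1/L .
$$

By (28), the $L^{6/5}$ norm of $\Delta$ is $O(L)$. Hölder's inequality gives
$$
0\le2F(L)-F(2L)=\langle\Delta\rangle\lesssim L^{5/6}.
$$
Summing over the lengths $L,2L,4L,\dots$, we obtain for large $L$
$$
0\le\frac{2F(L)}L-\lambda\lesssim L^{-1/6},\qquad\text{uniformly in }\sigma\ge1 .
$$
Combine this with (30), let $\sigma\to\infty$, and then let $L\to\infty$. This proves (7). ∎
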